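\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\twr}{{\rm twr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Burr--Erd\H os hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_k(n;d,q)$ be the largest $q$-color Ramsey number of a $d$-degenerate $k$-uniform hypergraph on $n$ vertices. For graphs this function is linear in $n$, as Burr and Erd\H os conjectured and Lee proved. For triple systems and two colors, the known bounds range from about $n^{3/2}$ to a double exponential. We show that it grows exponentially in a power of $n$, already for $d=3$. More generally, we find the tower height of $f_k(n;d,q)$ when $d$ is large in terms of $k$ and either $k=3$ or $q\ge 4$. In these cases
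$$\twr_{k-1}(n^{c})\le f_k(n;d,q)\le \twr_{k-1}(n^{C\log n}),$$
where $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. The upper bound holds for all $d$ and $q$, and is almost a full exponential below the best possible bound for hypergraphs with linearly many edges.
\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $H$ (a \emph{$k$-graph}), the \emph{Ramsey number} $r(H;q)$ is the least $N$ for which a monochromatic copy of $H$ appears in every $q$-coloring of the $k$-subsets of $[N]=\{1,\ldots,N\}$. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$, and let $\log$ denote the binary logarithm. By results of Erd\H os and Rado \cite{ER} and of Erd\H os, Hajnal and Rado \cite{EHR}, the complete $k$-graph on $n$ vertices has Ramsey number $\twr_k(\Theta(n))$ for each fixed $q\ge4$. Sparse hypergraphs can behave very differently. For instance, $k$-graphs of bounded maximum degree have linear Ramsey numbers \cite{CFS,CFKO,NORS}.

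Burr and Erd\H os \cite{BE} proposed a weaker notion of sparseness. We call $H$ \emph{$d$-degenerate} if each of its subhypergraphs has a vertex lying in at most $d$ edges.

\begin{definition}
For $k,q\ge2$ and $d\ge1$, let $f_k(n;d,q)$ be the maximum of $r(H;q)$ over all $d$-degenerate $k$-graphs $H$ with $n$ vertices.
\end{definition}

The Burr--Erd\H os conjecture, proved by Lee \cite{Lee}, says that $f_2(n;d,2)=O(n)$ for every fixed $d$. The following is known for hypergraphs.

\medskip
$\bullet$ For $k\ge4$, Kostochka and R\"odl \cite{KR} showed that $f_k(n;1,2)\ge 2^{n^c}$. Dubroff, Gir\~ao, Hurley and Yap \cite{DGHY} obtained tower-type lower bounds for $1$-degenerate hypergraphs of large uniformity.

\medskip
$\bullet$ For $k=3$ the number of colors matters. Conlon, Fox and R\"odl \cite{CFR} found a family of $1$-degenerate $3$-graphs, the hedgehogs, whose Ramsey numbers are exponential in $\sqrt n$ for four colors and polynomial for two. Fox and Li \cite{FL} showed that they are in fact nearly linear for two colors.

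\medskip
$\bullet$ Conlon, Fox and Sudakov \cite{CFS} had conjectured a linear bound for $3$-graphs and two colors. This was refuted by a logarithmic factor in \cite{DGHY}. The best lower bound that we know, for any fixed $d$, is the following.

\begin{theorem}[Allen--Boyadzhiyska--Pavez-Sign\'e \cite{ABP}]\label{abp}
There is $c>0$ such that $f_3(n;1,2)\ge cn^{3/2}/\log n$ for all large $n$.
\end{theorem}

In the other direction, a $d$-degenerate $k$-graph has at most $dn$ edges. Brada\v c, Fox and Sudakov \cite{BFS} proved that a $k$-graph with $m$ edges and no isolated vertices has Ramsey number at most $\twr_k(O(\sqrt m))$ for $k\ge3$, and that this is sharp when $q\ge4$. (For graphs, see the recent work of Dragani\'c and Sudakov \cite{DS}.) Hence
\begin{equation}\label{old}
f_k(n;d,q)\le \twr_k(C\sqrt n).
\end{equation}
We know of no better general bound. These results leave the basic growth rate undecided, even for triple systems.

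\begin{problem}\label{prob}
Is $f_3(n;d,2)$ polynomial in $n$ for every fixed $d$? What is the tower height of $f_k(n;d,q)$ for large fixed $d$?
\end{problem}

We answer the first question in the negative, and we answer the second whenever $k=3$ or $q\ge4$. This improves both Theorem \ref{abp} (for $d\ge3$) and (\ref{old}). We begin with triple systems.

\begin{theorem}\label{k3}
For $d\ge3$ and $q\ge2$ there is $C=C(d,q)$ such that, for all large $n$,
$$2^{n^{C\log n}}\ \ge\ f_3(n;d,q)\ \ge\ 2^{\sqrt{n/2}-2}.$$
\end{theorem}

Each further unit of uniformity adds one level to the tower.

\begin{theorem}\label{main}
For $k\ge4$ there are $d_0=d_0(k)$ and $c=c(k)>0$ with the following property. For $d\ge d_0$ and $q\ge2$ there is $C=C(k,d,q)$ such that, for all large $n$,
$$\twr_{k-1}(n^{C\log n})\ \ge\ f_k(n;d,q)\ \ge\
\begin{cases}
\twr_{k-1}(n^c)&\text{if } q\ge4,\\
\twr_{k-2}(n^c)&\text{if } q\in\{2,3\}.
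\end{cases}$$
\end{theorem}

{\bf Remarks.}

$\bullet$ The upper bounds hold for every $d\ge1$. Since $n^{C\log n}=2^{O(\log^2n)}$, they replace the term $\sqrt n$ in (\ref{old}) by $O(\log^2 n)$.

$\bullet$ The lower bounds follow the plan that Mubayi and Suk \cite{MS} used for the Erd\H os--Hajnal problem. The base case derives a coloring of $k$-sets from a random coloring of $(k-1)$-sets, so that a certain local configuration becomes impossible. The higher cases use the stepping-up method of \cite{EHR}, with colors assigned in advance to zigzag patterns. Coloring by patterns is also central to \cite{DGHY}. The difficulty in our setting is that every edge contains a vertex whose position we cannot control, so we step up a property that holds for all positions of this vertex at once.

$\bullet$ Three things remain open: whether $f_3(n;2,2)$ is polynomial, whether $n^{C\log n}$ can be replaced by $n^C$, and the tower height when $k\ge4$ and $q\le3$. In the last case our bounds leave the same two heights as the known bounds for complete $(k-1)$-graphs.

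\section{The upper bound}

We first show that a degenerate hypergraph can be arranged in logarithmically many layers, in such a way that each edge has a single vertex in its highest layer. We then find a monochromatic complete structure of this kind. The saving of an exponential occurs for $k=3$, and the Erd\H os--Rado argument carries it to larger $k$.

\begin{lemma}\label{layers}
Let $H$ be a $d$-degenerate $k$-graph on $n$ vertices and let $D_0=\lceil 4k^2d\ln n\rceil+1$. Then $V(H)$ has a partition into possibly empty sets $V_1,\ldots,V_{D_0}$ such that every edge has exactly one vertex in the last set that it meets.
\end{lemma}

\begin{proof}
An induced subhypergraph $H'$ on $m$ vertices has at most $dm$ edges, so at least $m/2$ of its vertices have degree at most $2kd$. Each of these shares an edge of $H'$ with at most $2kd(k-1)$ other vertices. We can therefore greedily pick at least $m/(4k^2d)$ vertices, no two of which lie in a common edge of $H'$.

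Choose such a set $V_{D_0}$ in $H$ and delete it, choose $V_{D_0-1}$ in what remains, and so on. No vertex survives $D_0$ rounds. If $V_i$ is the last set met by an edge $e$, then $e$ was still present when $V_i$ was chosen, so $|e\cap V_i|=1$.
\end{proof}

Fix $q\ge2$ and $n\ge2$ for the rest of this section. For sets of integers, $X<Y$ means that $\max X<\min Y$. Let $\chi$ be a $q$-coloring of the $k$-subsets of $[N]$. A \emph{layered set of depth $j$} is a union $X_1\cup\cdots\cup X_j$ of $n$-sets $X_1<\cdots<X_j$ for which there are colors $\alpha_1,\ldots,\alpha_j$ with the following property: for each $i$, every $k$-set with one vertex in $X_i$ and $k-1$ vertices in $X_1\cup\cdots\cup X_{i-1}$ has color $\alpha_i$. Let $L_k(D)$ be the least $N$ for which every $\chi$ has a layered set of depth $D$.

The heart of the matter is the following bound, which is only singly exponential in $n$ when $D$ is fixed.

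\begin{theorem}\label{triples}
For every $D\ge1$ we have $\log L_3(D)\le (8Dnq^{2D})^D$.
\end{theorem}

Let us deduce the upper bounds from it. We claim that for $k\ge4$,
\begin{equation}\label{er}
L_k(D)\le (2q)^{M^{k-1}},\qquad\text{where } M=L_{k-1}(D).
\end{equation}
This is the argument of \cite{ER}, run from the right end. Start with the reservoir $[N]$, where $N=(2q)^{M^{k-1}}$, and repeat the following step $M$ times. Select the largest element $x$ of the reservoir and remove it. Classify the remaining elements $y$ by the colors $\chi(T\cup\{y\})$, where $T$ ranges over the $(k-1)$-sets of selected vertices that contain $x$, and keep only a largest class. Each step divides the size of the reservoir by at most $2q^{M^{k-2}}$, so some $y$ remains at the end.

Put $\chi'(T)=\chi(T\cup\{y\})$ for each $(k-1)$-set $T$ of selected vertices. Then $\chi(e)=\chi'(e\setminus\{\min e\})$ for each $k$-set $e$ of selected vertices. It follows that a layered set for $\chi'$ is also a layered set for $\chi$, which proves (\ref{er}).

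Now let $H$ be a $d$-degenerate $k$-graph on $n$ vertices, and put $D=qD_0=O(\log n)$. In a layered set of depth $D$, some $D_0$ layers have the same color $\alpha_i$. Embedding $V_1,\ldots,V_{D_0}$ into these layers, in order, gives a monochromatic copy of $H$. By Theorem \ref{triples} and $k-3$ applications of (\ref{er}),
$$r(H;q)\le L_k(D)\le\twr_{k-1}(n^{C\log n}).$$
This proves the upper bounds in Theorems \ref{k3} and \ref{main}.

\medskip
To prove Theorem \ref{triples} by induction on the depth, we carry along a coloring of pairs. Let $K(j,Q)$ be the least $N$ such that, for every $q$-coloring $\chi$ of the triples of $[N]$ and every $Q$-coloring $\psi$ of the pairs of $[N]$, there is a layered set of depth $j$ for $\chi$ on which $\psi$ is constant.

\begin{lemma}\label{apex}
Let $j,Q\ge2$, let $K\ge\max\{K(j-1,qQ),\,8qQ\}$ be an integer, and put $R=K^{4Qjn}$. Let $U$ be a finite set of at least $R$ integers, with a $q$-coloring $\chi$ of its triples and a $Q$-coloring $\psi$ of its pairs. Then there are a layered set $S\subset U$ of depth $j-1$, a set $A\subset U$ with $S<A$ and $|A|\ge|U|/R$, and colors $\alpha,\beta$ such that
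$$\psi(xy)=\psi(xz)=\beta\qquad\text{and}\qquad\chi(xyz)=\alpha$$
for all distinct $x,y\in S$ and all $z\in A$.
\end{lemma}

\begin{proof}
Put $s=(j-1)n$, $\varepsilon=1/(4QK^2)$ and $\gamma=(\varepsilon/2)^Q$. Since $K\ge 8qQ$, we have $\gamma\ge K^{-3Q}$, and so $\gamma|U|\ge2K^2$.

Say that a color $\beta$ of $\psi$ is \emph{dense} in a set $W$ if at least $\varepsilon|W|^2$ pairs in $W$ have color $\beta$. Call $x$ a \emph{left $\beta$-neighbor} of $z$ if $x<z$ and $\psi(xz)=\beta$. If $\beta$ is dense in $W$, then at least $\varepsilon|W|/2$ vertices of $W$ have at least $\varepsilon|W|/2$ left $\beta$-neighbors in $W$.

Consider the following random process. Initially $W=U$ and all colors of $\psi$ are unused. As long as some unused color is dense in $W$, take the first such color $\beta$ and declare it used. Pick $z_\beta$ uniformly among the vertices of $W$ with at least $\varepsilon|W|/2$ left $\beta$-neighbors in $W$, and replace $W$ by the set of these neighbors of $z_\beta$. This stops after at most $Q$ rounds. Finally, pick $x_1,\ldots,x_K$ independently and uniformly from the last set $W$. Observe that every random choice in the process is uniform on a set of size at least $\gamma|U|$.

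No unused color is dense in the last set $W$. So the probability that two of the $x_a$ coincide, or form a pair of an unused color, is at most
$$\binom K2\left(\frac1{\gamma|U|}+2Q\varepsilon\right)\le\frac12 .$$
Suppose that this does not happen. Give each pair $xy$ from $\{x_1,\ldots,x_K\}$ the new color
$$\bigl(\psi(xy),\ \chi(x\,y\,z_{\psi(xy)})\bigr).$$
There are at most $qQ$ new colors. By the choice of $K$, there is a layered set $S\subset\{x_1,\ldots,x_K\}$ of depth $j-1$ all of whose pairs have the same new color $(\beta,\alpha)$. Moreover, every vertex of $S$ is a left $\beta$-neighbor of $z_\beta$.

Call an increasing sequence $(y_1,\ldots,y_s,z)$ in $U$ \emph{successful} if $\{y_1,\ldots,y_s\}$ is a layered set of depth $j-1$, the coloring $\psi$ is constant on all $s+1$ vertices, and all triples $y_ay_bz$ have the same color under $\chi$. Let $M$ be the number of successful sequences. We have shown that, with probability at least $1/2$, some $s$ of the $x_a$ and some $z_\beta$ form a successful sequence.

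Fix distinct indices $a_1,\ldots,a_s$, a round $i\le Q$ and a sequence $(y_1,\ldots,y_s,z)$. The probability that round $i$ takes place and picks $z$, and that $x_{a_b}=y_b$ for all $b$, is at most $(\gamma|U|)^{-s-1}$. Hence
$$\frac12\le Q\,K^s\,M\,(\gamma|U|)^{-s-1}.$$
There are at most $|U|^s$ choices for $(y_1,\ldots,y_s)$, and $q$ choices for the common color $\alpha$ of the triples $y_ay_bz$. For one of these choices, the set $A$ of vertices $z$ that complete a successful sequence with this color satisfies
$$|A|\ge\frac{M}{q|U|^s}\ge\frac{\gamma^{s+1}|U|}{2qQK^s}\ge K^{-(3Q+1)(s+1)}|U|\ge\frac{|U|}{R}.$$
The color $\beta$ is determined by $y_1,\ldots,y_s$, because $s\ge2$. So $S=\{y_1,\ldots,y_s\}$ and $A$ are as required.
\end{proof}

\emph{Proof of Theorem \ref{triples}.} With $j,Q,K,R$ as in Lemma \ref{apex}, we first show that
\begin{equation}\label{rec}
K(j,Q)\le R^{Q+1}=K^{4Q(Q+1)jn}.
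\end{equation}
Let $U_0=[R^{Q+1}]$. For $i=0,1,\ldots,Q$ in turn, apply Lemma \ref{apex} to $U_i$. Call the outcome $S_i,A_i,\alpha_i,\beta_i$, and put $U_{i+1}=A_i$. This is possible because $|U_i|\ge R^{Q+1-i}$. There are $i<\ell$ with $\beta_i=\beta_\ell$. The first layer of $S_\ell$ is an $n$-subset of $A_i$ all of whose pairs have color $\beta_i$. Adding it to $S_i$ as a last layer gives a layered set of depth $j$ on which $\psi$ is constant. This proves (\ref{rec}).

Now put $Q_j=q^{D-j+1}$ for $1\le j\le D$, so that $Q_{j-1}=qQ_j$. Put $B=8Dnq^{2D}$, $K_1=Q_1^{Q_1n}$ and $K_j=K_{j-1}^B$. Every $n$-set is a layered set of depth $1$, so the Erd\H os--Szekeres bound \cite{ES} for multicolor graph Ramsey numbers gives $K(1,Q_1)\le K_1$. For $j\ge2$ we have $K_{j-1}\ge K_1\ge8Q_1\ge8qQ_j$ and $4Q_j(Q_j+1)jn\le B$. Thus (\ref{rec}) and induction give $K(j,Q_j)\le K_j$. As $\log K_1\le B$, we conclude that $\log L_3(D)\le\log K_D\le B^D$. \qed

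\section{The lower bound}

We start with triple systems. Given a coloring $\phi$ of the $(k-1)$-subsets of $[N]$ by elements of $\mathbb Z_2$, define the \emph{parity coloring} of the $k$-subsets by
$$\chi(e)=\sum_{v\in e}\phi(e\setminus\{v\})\in\mathbb Z_2 .$$
For $k=3$ these colorings are the classical two-graphs \cite{Se}. Every $(k-1)$-subset of a $(k+1)$-set lies in exactly two of its $k$-subsets, so the colors of these $k$-subsets add up to $0$. This has the following consequence.

\medskip
{\bf Fact.} Let $e$ be a $k$-set and $z\notin e$. If the $k$ sets obtained from $e$ by replacing one vertex with $z$ all have color $\alpha$, then $\chi(e)=k\alpha$.

\begin{theorem}\label{base}
For every $t\ge2$ there is a $3$-degenerate $3$-graph $H$ on $1+t+\binom t2$ vertices with $r(H;2)>2^{t/2-1}$.
\end{theorem}

\begin{proof}
Take a vertex $w$ and a set $X$ of $t$ further vertices. For each pair $xy$ in $X$, add a new vertex $z$ and the three edges $wxz$, $wyz$ and $xyz$. Every edge contains a new vertex, and every new vertex has degree $3$. So the resulting $3$-graph $H$ is $3$-degenerate.

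Let $N=\lfloor 2^{t/2-1}\rfloor$, choose $\phi$ uniformly at random, and let $\chi$ be the parity coloring of the triples of $[N]$. Suppose that there is a copy of $H$ in color $\alpha$. By the Fact, all triples $wxy$ with $x,y\in X$ also have color $\alpha$. For fixed $w$ and $X$, the colors of these $\binom t2$ triples are independent and uniform, since $\phi(xy)$ affects only one of them. So the probability that $\chi$ contains a monochromatic $H$ is at most
$$N\binom Nt2^{1-\binom t2}\le\frac{2^{(t+1)(t-2)/2}\,2^{1-\binom t2}}{t!}=\frac1{t!}<1.$$
Hence $r(H;2)\ge N+1$.
\end{proof}

The largest $t$ with $1+t+\binom t2\le n$ exceeds $\sqrt{2n}-2$. Adding isolated vertices to $H$, we obtain the lower bound in Theorem \ref{k3}.

\medskip
For larger $k$, we isolate the property that will be stepped up. Let $\chi$ be a coloring of the $k$-subsets of a set $V$. A set $E\subset V$ is an \emph{obstacle} if, for every $z\in V\setminus E$, the sets $Z\cup\{z\}$ with $Z\in\binom E{k-1}$ receive at least two colors. We say that $\chi$ is \emph{$(t,u)$-resistant} if every $t$-subset of $V$ contains an obstacle with at most $u$ vertices.

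For $t\ge u\ge k-1$, let $H^k_{t,u}$ be the following $k$-graph. Take a set $X$ of $t$ vertices. For each $u$-set $E\subset X$, add a new vertex $z_E$ and all edges $Z\cup\{z_E\}$ with $Z\in\binom E{k-1}$. This $k$-graph has $t+\binom tu$ vertices and is $\binom u{k-1}$-degenerate. Every superset of an obstacle is an obstacle, so a $(t,u)$-resistant coloring contains no monochromatic $H^k_{t,u}$.

\begin{lemma}\label{start}
Let $k\in\{3,4\}$, $t\ge10$ and $N=\lfloor2^{t/4}\rfloor$. There is a $(t,k+1)$-resistant $2$-coloring of the $k$-subsets of $[N]$.
\end{lemma}

\begin{proof}
Let $\chi$ be the parity coloring of a uniformly random $\phi$. The $k$-sets through a fixed vertex receive independent uniform colors. So the expected number of monochromatic $t$-sets is at most $N^t2^{1-\binom{t-1}{k-1}}<1$, and we may fix $\chi$ with none. Every $t$-set then contains two $k$-sets of different colors that share $k-1$ vertices. Let $E$ be their union. If $z\notin E$ and all sets $Z\cup\{z\}$ with $Z\in\binom E{k-1}$ had color $\alpha$, then by the Fact both $k$-sets would have color $k\alpha$. So $E$ is an obstacle.
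\end{proof}

\begin{theorem}\label{stepup}
Let $k\ge4$ and $q\ge2$, and suppose that there is a $(t,u)$-resistant $q$-coloring of the $(k-1)$-subsets of $[N]$. Put
$$t'=(4t+2)^{k-1}\qquad\text{and}\qquad u'=\max\{2u+1,\,2^{k-1}\}.$$
Then there is a $(t',u')$-resistant coloring of the $k$-subsets of a set of size $2^N$. It uses $2q$ colors if $k=4$, and $q$ colors if $k\ge5$.
\end{theorem}

\begin{proof}
Let $\phi$ be the given coloring, with colors $1,\ldots,q$. Order $V=\{0,1\}^N$ lexicographically, and for distinct $a,b\in V$ let $\delta(a,b)$ be the first coordinate at which they differ. For $S=\{a_1<\cdots<a_m\}$, write $\delta(S)$ for the sequence of the numbers $\delta_i=\delta(a_i,a_{i+1})$. We use two standard properties.

\begin{description}
\item[Property A:] If $a<b<c$, then $\delta(a,b)\ne\delta(b,c)$ and $\delta(a,c)=\min\{\delta(a,b),\delta(b,c)\}$.
\item[Property B:] If $|S|\ge2$, then the minimum $\sigma$ of $\delta(S)$ is attained exactly once. It \emph{splits} $S$ into two nonempty parts $S_0<S_1$, where the vertices of $S_i$ agree in the first $\sigma$ coordinates and have $i$ in coordinate $\sigma$.
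\end{description}

Let $e$ be a $k$-set. If the minimum of $\delta(e)$ is its first or last term, we delete that term and call the remaining sequence, of length $k-2$, the \emph{core} of $e$. If the core is monotone, then the terms of $\delta(e)$ are distinct, and we write $\phi(\delta(e))$ for the color of the $(k-1)$-set that they form. Define $\chi(e)$ as follows.

\medskip
$\bullet$ If the core is increasing, then $\chi(e)=\phi(\delta(e))$.

$\bullet$ If the core is decreasing, then $\chi(e)=\phi(\delta(e))+q$ for $k=4$, and $\chi(e)=\phi(\delta(e))$ for $k\ge5$.

$\bullet$ If the core is not monotone, which requires $k\ge5$, then $\chi(e)=1$ if it begins with an ascent and $\chi(e)=2$ if it begins with a descent.

$\bullet$ If $e$ has no core, then $\chi(e)=1$.

\medskip
A \emph{comb} is a set $S$ for which $\delta(S)$ is monotone. A \emph{full tree of depth $0$} is a single vertex, and a \emph{full tree of depth $h\ge1$} is a set that splits into two full trees of depth $h-1$.

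\medskip
{\bf Claim 1.} Every set of at least $(4t+2)^h$ vertices contains a comb with $2t+1$ vertices or a full tree of depth $h$.

\medskip
\emph{Proof.} We use induction on $h$, the case $h=0$ being trivial. Put $m=(4t+2)^{h-1}$ and split the set. If both parts have at least $m$ vertices, we apply the induction hypothesis to each of them and are done. Otherwise, record one vertex from a part with fewer than $m$ vertices, discard that part, and continue with the other. We either finish or perform $4t$ such steps, since at least $2m$ vertices remain throughout. In the latter case $2t$ of the recorded vertices were discarded on the same side. Together with any remaining vertex, they form a comb. \qed

\medskip
Now take any set of $t'$ vertices. We apply Claim 1 with $h=k-1$ and find an obstacle in each case.

\medskip
{\bf Case 1.} The set contains a comb with $2t+1$ vertices. Complementing all coordinates reverses the order and preserves $\delta$, and the first two coloring rules differ at most by a constant. So we may assume that the comb is $a_1<\cdots<a_{2t}<b$, with $\delta_1<\cdots<\delta_{2t}$. By Property A, we have $\delta(a_i,v)=\delta_i$ for every later vertex $v$ of the comb. Choose obstacles for $\phi$,
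$$O_1\subset\{\delta_1,\ldots,\delta_t\}\qquad\text{and}\qquad O_2\subset\{\delta_{t+1},\ldots,\delta_{2t}\},$$
each of size at most $u$. Let $E$ consist of $b$ and those $a_i$ with $\delta_i\in O_1\cup O_2$, so that $|E|\le2u+1$.

Let $z\notin E$ and put $\rho=\delta(z,b)$. Put $O=O_1$ if $\rho>\delta_t$, and $O=O_2$ otherwise. In both cases $\rho\notin O$. For a $(k-2)$-set $T=\{\delta_{i_1}<\cdots<\delta_{i_{k-2}}\}\subset O$, consider
$$e_T=\{a_{i_1},\ldots,a_{i_{k-2}},b,z\}.$$

\emph{Case 1.1.} Suppose that $\rho>\delta_t$. Then $z$ agrees with $b$ in the first $\delta_t$ coordinates, so both $z$ and $b$ come after $a_{i_{k-2}}$. Whichever of them comes first, $\delta(e_T)=(\delta_{i_1},\ldots,\delta_{i_{k-2}},\rho)$. This sequence is increasing.

\emph{Case 1.2.} Suppose that $\rho\le\delta_t$. Then $a_{i_1},\ldots,a_{i_{k-2}},b$ agree in the first $\rho$ coordinates, so $z$ precedes all of them or follows all of them. Thus $\rho$ is the minimum of $\delta(e_T)$ and occurs at one end, and the core is $(\delta_{i_1},\ldots,\delta_{i_{k-2}})$.

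In both cases the core is increasing and $\chi(e_T)=\phi(T\cup\{\rho\})$. Since $O$ is an obstacle for $\phi$, this color is not the same for all $T$. Hence $E$ is an obstacle for $\chi$.

\medskip
{\bf Case 2.} The set contains a full tree $E$ of depth $k-1$, so $|E|=2^{k-1}$. Let $E$ split into $E_0$ and $E_1$ at the coordinate $\sigma$. Given $z\notin E$, let $F$ be the part whose vertices differ from $z$ in coordinate $\sigma$. Then $z$ precedes all of $F$ or follows all of $F$, and $\delta(z,v)\le\sigma$ for $v\in F$. On the other hand, $\delta(v,v')>\sigma$ for distinct $v,v'\in F$. So for every $(k-1)$-set $Z\subset F$, the core of $Z\cup\{z\}$ is $\delta(Z)$. Note that $F$ is a full tree of depth $k-2$, and write $v_1<v_2<\cdots$ for its vertices.

\emph{Case 2.1.} Suppose that $k=4$. The sequence $\delta(\{v_1,v_3,v_4\})$ is increasing and the sequence $\delta(\{v_1,v_2,v_3\})$ is decreasing. So the first set receives a color at most $q$ when $z$ is added, and the second receives a color greater than $q$.

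\emph{Case 2.2.} Suppose that $k\ge5$. The vertices $v_1,\ldots,v_8$ form a full tree of depth $3$, and
$$\delta(v_1,v_5)<\delta(v_5,v_6)>\delta(v_6,v_7),\qquad \delta(v_1,v_2)>\delta(v_2,v_5)<\delta(v_5,v_6).$$
Add the same $k-5$ vertices of $F\setminus\{v_1,\ldots,v_8\}$ to each of $\{v_1,v_5,v_6,v_7\}$ and $\{v_1,v_2,v_5,v_6\}$. This is possible as $2^{k-2}-8\ge k-5$. We obtain two $(k-1)$-sets whose $\delta$-sequences begin with opposite zigzags. When $z$ is added, the first receives color $1$ and the second receives color $2$.

Hence $E$ is an obstacle in this case too, and the proof is complete.
\end{proof}

\emph{Proof of the lower bounds in Theorem \ref{main}.} Let $t$ be large. Start from Lemma \ref{start} with uniformity $3$, and apply Theorem \ref{stepup} a total of $k-3$ times. The number of colors doubles only at the first application. We obtain a $(T,u)$-resistant $4$-coloring of the $k$-subsets of a set with at least $\twr_{k-1}(t/5)$ elements. Here $u$ depends only on $k$, and $u\le T\le t^{a}$ for some $a=a(k)$. Therefore
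$$r(H^k_{T,u};4)>\twr_{k-1}(t/5).$$
If we start instead from Lemma \ref{start} with uniformity $4$ and apply Theorem \ref{stepup} a total of $k-4$ times, then two colors suffice throughout. This gives $r(H^k_{T,u};2)>\twr_{k-2}(t/5)$, again with $u$ depending only on $k$ and $T\le t^a$.

In both cases $H^k_{T,u}$ is $\binom u{k-1}$-degenerate and has at most $t^{a'}$ vertices for some $a'=a'(k)$. Take $t=\lfloor n^{1/a'}\rfloor$ and add isolated vertices. Since $r(H;q)$ is nondecreasing in $q$, the theorem follows. \qed

\end{document}
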